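\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Pro{{\mathbb P}}
\newcommand\cX{{\mathcal X}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cE{{\mathcal E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Topological rigidity of LNE surface germs]{On the topological rigidity of Lipschitz Normally Embedded complex surface germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

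\begin{abstract}
We show that the topological type of a Lipschitz Normally Embedded (LNE) complex surface germ determines its multiplicity, its inner rates, the combinatorics of its generic polar curve and of its Nash transform, and its outer Lipschitz geometry. The germ need not be normal, irreducible, or an isolated singularity. This extends a theorem of Belotto da Silva, Fantini, and Pichon. For surfaces in $\C^3$ we prove that being LNE is itself a topological property: it is an invariant of the embedded topological type, and it is decided by an explicit numerical condition on a resolution graph. An appendix contains examples on the sharpness of the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

A complex analytic germ $(X,0)\subset(\C^N,0)$ carries two distances. The \emph{outer} distance between two points is the Euclidean one. Their \emph{inner} distance is the infimum of the lengths of the paths joining them in $X$. The germ is \emph{Lipschitz Normally Embedded} (\emph{LNE}) if the ratio of the two is bounded near $0$. The notion goes back to Birbrair and Mostowski \cite{BM}; see \cite{FP} for a survey.

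Fernandes and Sampaio \cite{FS} proved that the tangent cone of an LNE germ is reduced as a cycle. Neumann, Pedersen, and Pichon characterized LNE normal surfaces by means of test curves \cite{NPPa}, and deduced that a rational singularity is LNE exactly when it is minimal \cite{NPPb}. Misev and Pichon \cite{MP} showed that a superisolated singularity is LNE exactly when its projectivized tangent cone has only ordinary multiple points.

Our starting point is a theorem of Belotto da Silva, Fantini, and Pichon \cite[Theorem~1.1]{BFP}. It computes the maximal ideal divisor, the inner rates, and the resolution data of the generic polar curve of a normal LNE surface germ from its topology. For a general normal germ the topology only restricts these data to a finite list \cite{BFNP}. Nagy and N\'emethi \cite{NN} recently showed that it does not determine the inner rates even for rational singularities.

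The theorem of \cite{BFP} compares two homeomorphic germs only when both are known to be normal and LNE, and these are analytic hypotheses. We remove the first one. For surfaces in $\C^3$, we show that the second one can be read from the topology.
$$\diamond$$

A \emph{surface germ} is a reduced complex analytic germ $(X,0)$ of pure dimension two. Let $S$ be the one-dimensional part of its singular locus. We call $X$ \emph{ordinary} if, at each point of $S\setminus\{0\}$ near $0$, it is a union of smooth \emph{sheets} with pairwise distinct tangent planes. Isolated singularities are ordinary. Two germs have the same \emph{topological type} if there is an orientation preserving homeomorphism between their links. Two germs in $\C^3$ have the same \emph{embedded topological type} if some homeomorphism of $S^5$ takes one link to the other, with no condition on orientations.

A \emph{good resolution} $\pi\colon X_\pi\to X$ is a resolution which coincides with the normalization over $X\setminus\{0\}$, such that $E=\pi^{-1}(0)$ is a divisor and $E\cup S^*$ has simple normal crossings. Here $S^*$ is the closure of $\pi^{-1}(S\setminus\{0\})$. To define the graph $\Gamma_\pi$, start from the dual graph of $E=\bigcup E_v$, weighted by the genera $g_v$ and the self-intersections. Add one \emph{vertex at infinity} for each branch of $S$, weighted by the number $r$ of sheets along it. For each branch of $S^*$ add an edge, called a \emph{leg}, joining the component of $E$ which it meets to the branch of $S$ which it covers.

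Let $Z_{\max}=\sum m_vE_v$ be the exceptional part of the divisor of a generic linear form, and set $l_v=-Z_{\max}\cdot E_v$. Let $p_v$ be the intersection number of $E_v$ with the strict transform of the polar curve of a generic plane projection. A vertex is an \emph{$\cL$-node} if $l_v>0$, and a \emph{$\cP$-node} if $p_v>0$. Let $\cJ\subset\mathcal O_{X_\pi}$ be the ideal generated by the coefficients of the pullbacks of the $2$-forms of $\C^N$. The \emph{inner rate} $q_v$ (see \cite{BNP,BFPinner,Cherik}) is given by
\[
\ord_{E_v}\cJ=m_v(1+q_v)-1 .
\]

The following data depend only on $\Gamma_\pi$. Let $Z_{\min}=\sum\bar m_vE_v$ be the sum of the fundamental cycles of the connected components of $E$. It is the least divisor with positive coefficients such that $Z_{\min}\cdot E_v\le0$ for all $v$. Set
\[
d=-Z_{\min}^2,\qquad V_\cL=\{v\mid Z_{\min}\cdot E_v<0\},\qquad \delta=1+\dist(\,\cdot\,,V_\cL),
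\]
where an edge $e=[v,v']$ has length $|e|=1/\lcm(\bar m_v,\bar m_{v'})$ and legs have infinite length.

\begin{theorem}\label{thm:main}
Let $(X,0)$ be any LNE surface germ and let $\pi$ be a good resolution of it. Then $X$ is ordinary, and the following hold.
\begin{enumerate}
\item The resolution $\pi$ factors through the blowup of the maximal ideal, $Z_{\max}=Z_{\min}$, and $m_v=1$ at every $\cL$-node. In particular $\mult(X,0)=d$.
\item For every vertex $v$ we have $q_v=\delta(v)$.
\item For every vertex $v$ we have
\[
p_v=2g_v-2-E_v^2-E_v\cdot\sum\nolimits_u\big(m_u(1+q_u)-1\big)E_u .
\]
\item The least resolution dominating both $\pi$ and the Nash transform is obtained by repeatedly blowing up the double points of $E$ whose edge $e=[v,v']$ satisfies $|q_v-q_{v'}|<|e|$. On that resolution, $v$ is a $\cP$-node if and only if $l_v>1$ or $\delta$ decreases along at least two edges leaving $v$.
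\item Every LNE surface germ with the topological type of $(X,0)$ is bilipschitz homeomorphic to $(X,0)$ for the outer metric.
\end{enumerate}
\end{theorem}

For normal germs, parts (i)--(iv) are \cite[Theorem~1.1]{BFP}, and (v) can be derived from them through the inner classification of Birbrair, Neumann, and Pichon \cite{BNP}. Cherik \cite{Cherik} has extended that classification to irreducible germs with non-isolated singularities. We do not use these classifications, and construct the homeomorphism directly.

We now turn to hypersurfaces. For an ordinary germ, let $K_\Gamma=\sum\kappa_vE_v$ be the rational cycle defined by
\[
K_\Gamma\cdot E_v=2g_v-2-E_v^2+\sum_{\text{legs at }v}(r-1).
\]
Set $A(v)=(\kappa_v+1)/\bar m_v$. Extend $A$ affinely to the bounded edges, and with slope $2-r$ along the legs. Call two points of $\Gamma_\pi$ \emph{equivalent} if $\delta$ takes the same value $\sigma$ at both, and either $\sigma=1$ or they lie in the same connected component of $\{\delta\ge\sigma\}$. Such superlevel sets always include the vertices at infinity. Let $n(y)$ be the number of points equivalent to $y$. We say that $\Gamma_\pi$ is \emph{balanced} if:
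\begin{enumerate}[label=(B\arabic*)]
\item $\bar m_v=1$ and $\kappa_v=2-d$ for every $v\in V_\cL$;
\item $\dfrac{\mathrm dA}{\mathrm d\delta}(y)=2-n(y)$ for all but finitely many points $y$ of $\Gamma_\pi$.
\end{enumerate}

\begin{theorem}\label{thm:criterion}
A surface germ in $(\C^3,0)$ is LNE if and only if it is ordinary and the graph of one, or equivalently every, good resolution is balanced.
\end{theorem}

In particular, the oriented link of an isolated singularity in $\C^3$ decides whether it is LNE. The criterion leads to a rigidity theorem in which only one of the two germs is assumed to be LNE.

\begin{theorem}\label{thm:rigidity}
Let $(X,0)\subset(\C^N,0)$ be an LNE surface germ and let $(Y,0)\subset(\C^3,0)$ be a surface germ. Assume one of the following:
\begin{enumerate}
\item $Y$ is ordinary and has the topological type of $X$;
\item $N=3$ and $Y$ has the embedded topological type of $X$.
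\end{enumerate}
Then $Y$ is LNE, has the multiplicity of $X$, and is bilipschitz homeomorphic to $X$ for the outer metric. Moreover, if $X$ is normal then it is isomorphic to a hypersurface.
\end{theorem}

The link of an isolated singularity in $\C^3$ determines in general neither its multiplicity nor its Milnor number. The classical example is the pair $x^2+y^7+z^{14}$ and $x^3+y^4+z^{12}$. This cannot happen for the link of an LNE germ.

\begin{corollary}\label{cor:mu}
Let $(Y,0)\subset(\C^3,0)$ be an isolated singularity with the topological type of some LNE surface germ. Then $Y$ has multiplicity $d$, its generic plane section has Milnor number $(d-1)^2$, and
\[
\mu(Y,0)=(d-1)^3+\sum_{e=[v,v']}\gcd(\bar m_v,\bar m_{v'})\int_e\big(n(y)-1\big)^2\,\mathrm dy .
\]
\end{corollary}

By Laufer's formula \cite{Laufer}, the link then determines the geometric genus as well. Also, a topologically trivial family of isolated singularities in $\C^3$ with one LNE member consists of LNE germs and has constant $\mu^*$. It is therefore Whitney equisingular \cite{Teissier}.

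Appendix~\ref{app} shows that Theorem~\ref{thm:rigidity}(i) fails for complete intersections in $\C^4$, and that both it and Theorem~\ref{thm:main}(v) fail in dimension three.

The proofs study the curves $X\cap\{x=t\}$ at all scales $t^\sigma$ as $t\to0$. Their limits are affine curves attached to the points of a cyclic cover of $\Gamma_\pi$. In $\C^3$ these are plane curves, and the slopes of $A$ compute the conductors of their singular points. A graph is balanced when all these conductors are as small as possible.

\section{Resolution graphs of non-normal germs}\label{sec:graphs}

In this section we check that LNE germs are ordinary, and that the graph of an ordinary germ is a topological invariant.

\begin{lemma}\label{lem:ordinary}
An LNE surface germ is ordinary.
\end{lemma}

\begin{proof}
Let $p\in S\setminus\{0\}$ be close to $0$. Above $p$, the map $S^*\to S$ is a local isomorphism and the ideal of $S$ pulls back to a power of the ideal of $S^*$. Choose coordinates at $p$ in which $S$ is the first axis. Each local branch of $X$ is then parametrized by $(u,w)\mapsto(u,w^k\psi(u,w))$ with $\psi(0)\neq0$, so its tangent cycle is $k$ times a plane. The germ $(X,p)$ is LNE, so its tangent cycle is reduced by \cite{FS}. Hence $k=1$ for every branch, and the planes are distinct.
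\end{proof}

\begin{lemma}\label{lem:blowup}
Let $\pi'$ be obtained from $\pi$ by blowing up a point of $E$. Then $\Gamma_\pi$ embeds isometrically in $\Gamma_{\pi'}$, with the same set $V_\cL$. If the germ is ordinary, one graph is balanced if and only if the other is.
\end{lemma}

\begin{proof}
The fundamental cycle pulls back to the fundamental cycle, so $V_\cL$, $d$, and (B1) are unchanged. At a double point of $E$, the numbers $\bar m$ and $\kappa+1$ of the new curve are the sums of those of the two old curves. This subdivides an edge and changes neither the metric nor $A$.

At any other point of $E_v$, the new vertex is at distance $1/\bar m_v$ from $v$, and $A$ changes by $(2-r)/\bar m_v$, where we put $r=1$ if the point is not on $S^*$. If $r>1$ this subdivides a leg. If $r=1$ it adds an edge on which $n=1$ and $\mathrm dA/\mathrm d\delta=1$, and it leaves $n$ unchanged elsewhere.
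\end{proof}

We use two results of Neumann \cite{Neumann}. First, the oriented link of a normal surface germ determines the dual graph of its minimal good resolution. Second, if a $3$-manifold is such a link with both orientations, then the two graphs are both chains or both cycles of rational curves. For the topology of the normalization in general, see \cite{LP}.

\begin{lemma}\label{lem:topology}
Let $h$ be a homeomorphism between the links of two ordinary germs, and let $\Gamma,\Gamma'$ be the graphs of their minimal good resolutions. Then $h$ matches irreducible components, legs, and weighted vertices at infinity, respecting incidence. Let $\Gamma_i,\Gamma_i'$ be the parts of the graphs, legs included, which belong to two matched components.
\begin{enumerate}
\item If $h$ preserves the orientation on this component, then $\Gamma_i\cong\Gamma_i'$, compatibly with the matching of the legs.
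\item Otherwise all their curves are rational, and $\Gamma_i,\Gamma_i'$ are either both cycles without legs, or both chains, possibly prolonged by a leg at one or both ends.
\end{enumerate}
In particular, the topological type of an ordinary germ determines $\Gamma$.
\end{lemma}

\begin{proof}
The link of $S$ is the set of points where the link of the germ is not a manifold. Separating the sheets along it gives the link of the normalization. This proves the first assertion. It also shows that, on each component, $h$ lifts to a homeomorphism $(\Sigma,L)\to(\Sigma',L')$, where $\Sigma,\Sigma'$ are links of normal germs and $L,L'$ have one circle for each leg. If $L$ is empty, we apply Neumann's results directly.

Otherwise, each circle $L_j$ of $L$ is a fiber of the circle bundle over some $E_v$. Let $\alpha_j$ be its meridian and $\beta_j$ a parallel fiber. With suitable orientations, surgery with slope $k_j\alpha_j+\beta_j$ replaces the leg by a new end vertex of genus $0$ and weight $-k_j$. Surgery with slope $k_j\alpha_j-\beta_j$ lowers $E_v^2$ by one and replaces the leg by a chain of $k_j-1$ rational vertices of weight $-2$. In both cases, eliminating the new vertices from the intersection form gives the old form with $E_v^2$ changed by $\pm1/k_j$. For large $k_j$ the new graph is therefore negative definite, and defines a singularity link \cite{Grauert}.

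Perform surgeries of the first kind on $\Sigma$, with the $k_j$ large and far apart. The resulting graph is minimal, unless $\Gamma_i$ is a single rational $(-1)$-vertex with at most two legs. That case is recognized by the fact that only new vertices survive in the minimal graph. The map $h$ sends these slopes to slopes $(k_j+c_j)\alpha_j'\pm\beta_j'$, with $c_j$ independent of $k_j$. The sign is $+$ exactly when $h$ preserves the orientation.

In case (i) the two new minimal graphs are isomorphic. The sizes of the weights force the isomorphism to match the new vertices as $h$ matches the legs, which proves (i). In case (ii) the new manifold is a singularity link with both orientations. Its minimal graph has an end vertex, so it is a chain of rational curves. This proves (ii) for $\Gamma_i$, and by symmetry for $\Gamma_i'$.
\end{proof}

\section{A lemma on local normal forms}\label{sec:forms}

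In this section $X$ is an ordinary germ, and we describe how its sections by parallel hyperplanes degenerate. Edges are given the length $1/\lcm(m_v,m_{v'})$. This is the metric of the introduction whenever $Z_{\max}=Z_{\min}$.

Since $\pi$ is an immersion outside $E$, the ideal $\cJ$ is trivial there. It is invertible if and only if $\pi$ factors through the Nash transform. We call $\pi$ \emph{adapted} if $\cJ$ and the pullback of the maximal ideal are both invertible. Fix an adapted resolution, and linear coordinates $(x,z)\in\C\times\C^{N-1}$ with $x$ generic. By Bertini's theorem the divisor of $x$ is $Z_{\max}+H^*$, where $H^*$ is a union of disjoint smooth curves, transverse to $E$ at smooth points of $E\cup S^*$. Outside $H^*$ the quotient $z/x$ is holomorphic.

Let $M$ be a common multiple of the $m_v$, and let $\cX$ be the normalization of
\[
\{(P,s)\in X_\pi\times\C\mid x(P)=s^M\}.
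\]
We write $t=x$ and $t^\sigma=s^{M\sigma}$, and we enlarge $M$ when needed. The group $\Z/M$ acts on $\cX$ with quotient $X_\pi$. Above a point where $x=u^{m_v}$, the surface $\cX$ has coordinates $(s,w)$. Above the double point of an edge $e=[v,v']$ it consists of $\gcd(m_v,m_{v'})$ germs $\{ab=t^{|e|}\}$.

Let $G$ be the dual graph of the compact part of the fiber $\{s=0\}$, completed as follows. The preimage of $S^*$ is a union of sections of $s$, and each of them gives a leg. Two legs share their vertex at infinity when $z$ agrees on the two sections. Then $\Gamma_\pi$ is the quotient of $G$ by $\Z/M$. We pull back the metric and the inner rates to $G$. We extend $q$ affinely to the bounded edges, and with slope one along the legs. An edge is \emph{incoming} at its upper end, that is, the end where $q$ is larger.

An \emph{arc} is a vector $c(t)$ of $N-1$ convergent Puiseux series with $\ord c\ge1$, where $\ord t=1$. The next lemma is a version of the normal forms of Hsiang and Pati \cite{HP}.

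\begin{lemma}\label{lem:forms}
Let $P$ be a point of the compact part of $\{s=0\}$ which is not above $H^*$.
\begin{enumerate}
\item If $P$ lies on a single component $D$, then $z=c(t)+t^{q(D)}\psi(s,w)$ near $P$, where $c$ is an arc, $\psi$ is holomorphic, and $\partial_w\psi(P)\neq0$.
\item If $P$ is the node of an edge $e$, with branches $D=\{b=0\}$ and $D'=\{a=0\}$ and $q(D)\le q(D')$, then $z=c(t)+t^{q(D)}a^k\psi$ near $P$, where $c$ is an arc, $\psi$ is holomorphic, $\psi(P)\ne0$, and $k\ge1$ is an integer. Moreover $q(D')=q(D)+k|e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $(\partial,\eta)=(\partial_w,\mathrm dw)$ in case (i), and $(\partial,\eta)=(a\partial_a-b\partial_b,\mathrm da/a)$ in case (ii). Since $x$ divides $z$, we have
\begin{equation}\label{eq:dz}
\mathrm dz=\chi\,\mathrm dx+(\partial z)\,\eta\qquad\text{with $\chi$ holomorphic.}
\end{equation}
So the $2$-forms of $\C^N$ generate the same module as the forms $\partial z_i\,\mathrm dx\wedge\eta$. The form $(\mathrm dx/x)\wedge\eta$ is, up to a unit, the pullback of a generator of $\Omega^2_{X_\pi}(\log E)$. As $\cJ$ is invertible, the ideal $(\partial z_i)_i$ is generated by a monomial which vanishes like $t^{q(D)}$ along each component $D$.

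In case (i) this monomial is $t^{q(D)}$, and we take $c=z(s,0)$. In case (ii) it is $t^{q(D)}a^k$, with $k\ge0$ and $q(D')=q(D)+k|e|$. Expand $z$ in the monomials $s^ia^j$ of the local ring, where $j\in\Z$, and let $c$ be the part with $j=0$. The derivation $\partial$ multiplies $s^ia^j$ by $j$. Hence $t^{q(D)}a^k$ divides every monomial of $z-c$ and occurs among them. This gives $k\neq0$ and $\psi(P)\neq0$.
\end{proof}

For an arc $c$ and $\sigma\geq1$, the \emph{ball} of \emph{level} $\sigma$ centered at $c$ is
\[
B(c,\sigma)=\{c'\mid\ord(c'-c)\ge\sigma\}.
\]
The \emph{residue} of $c'\in B(c,\sigma)$ is the value of $(c'-c)/t^\sigma$ at $t=0$, a point of $\C^{N-1}$. A change of center translates all residues.

To a vertex $D$ of $G$ we attach the ball $B_D=B(c,q(D))$, with $c$ as in Lemma~\ref{lem:forms}. It consists of the arcs $c'$ such that $(z-c')/t^{q(D)}$ has no pole along $D$, so it does not depend on $P$. We also attach to $D$ the nonconstant rational map
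\[
\varphi_D=\big((z-c)/t^{q(D)}\big)\big|_D\colon D\dashrightarrow\C^{N-1}.
\]
For a bounded edge $e$, denote by $c_e$, $k_e$, and $\theta_e=[\psi(P)]\in\Pro^{N-2}$ the data of Lemma~\ref{lem:forms}(ii). For a leg with section $\{w=0\}$, set $c_e=z(s,0)$, $k_e=1$, and $\theta_e=[\partial_w\psi(P)]$. In both cases $\theta_e$ is the limit at $P$ of the tangent direction $[\partial z]$ of the curves $X\cap\{x=t\}$. It is therefore constant on the orbits of $\Z/M$.

We record four consequences of the lemma.

\begin{enumerate}[label=(F\arabic*)]
\item At the lower end of $e$, the map $\varphi_D$ takes as value the residue of $c_e$, and has multiplicity $k_e$ and tangent direction $\theta_e$. At the upper end of a bounded edge $e$, the map $\varphi_{D'}$ has a pole of order $k_e$ in the direction $\theta_e$. The arc $c_e$ belongs to the balls of both ends.

\item We have $q(D)\ge1$. Equality holds if and only if $z/x$ is nonconstant on $D$, that is, $D$ lies above an $\cL$-node. In that case $B_D=B(0,1)$ and $\varphi_D=z/x$. Every other vertex has an incoming edge, because $\varphi_D$ has a pole. Hence $q-1$ is at least the distance to the $\cL$-nodes, with equality everywhere if all $k_e$ equal $1$.

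\item Blowing up double points of $E\cup S^*$ subdivides $G$ without changing $q$. In this way any finite set of \emph{rational} points of $G$, meaning points where $q$ is rational, can be turned into vertices. So a curve $D_y$, a ball $B_y$, and a map $\varphi_y$ are defined for every rational point $y$. If $y$ is interior to $e$, at distance $\rho$ from its lower end, substitute $a=t^\rho\tau$ (or $w=t^\rho\tau$) in Lemma~\ref{lem:forms}. This gives $D_y=\Pro^1$, $B_y=B(c_e,q(y))$, and $\varphi_y(\tau)=\tau^{k_e}\theta$, with $[\theta]=\theta_e$.

\item If $e$ and $e'$ meet the same component of $\{q\ge\sigma\}$, then $\ord(c_e-c_{e'})\ge\sigma$. If they meet the same component of $\{q>\sigma\}$, the inequality is strict. This follows from (F1), since $c_e=c_{e'}$ for two legs with a common vertex at infinity.
\end{enumerate}

Suppose now that $Z_{\max}=Z_{\min}$. Pull $\delta$ back to $G$, so that $q\ge\delta$ by (F2), and define equivalent points on $G$ as on $\Gamma_\pi$. Let $1\le\sigma<\sigma'$ be rational numbers such that $\delta^{-1}\big((\sigma,\sigma')\big)$ contains no vertex and no local maximum of $\delta$. We call the connected components of this set \emph{segments}. The segments lying in a given component of $\{\delta>\sigma\}$ form a \emph{bundle}. The lower ends of a bundle are equivalent to one another. Its points with a given value of $\delta$ form a whole equivalence class, and so do its upper ends. Paths in $\Gamma_\pi$ lift to $G$, so the projection $G\to\Gamma_\pi$ sends classes onto classes and bundles onto bundles.

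\section{Inner rates and polar curves of LNE germs}\label{sec:LNE}

In this section we prove parts (i)--(iv) of Theorem~\ref{thm:main}. The germ $X$ is LNE, hence ordinary, and we keep the notation of Section~\ref{sec:forms}. The following lemma is where the LNE hypothesis enters. It is close in spirit to the test curve criterion of \cite{NPPa} and to \cite[Lemma~4.1]{BFP}.

\begin{lemma}\label{lem:separation}
Let $y_1,y_2$ be rational points of $G$, possibly equal, with the same ball, of level $\sigma$. Let $P_1\in D_{y_1}$ and $P_2\in D_{y_2}$ be distinct points with $\varphi_{y_1}(P_1)=\varphi_{y_2}(P_2)\in\C^{N-1}$. Then $P_1$ and $P_2$ are the lower ends of two edges which enter the same component of $\{q>\sigma\}$.
\end{lemma}

\begin{proof}
Make all points of $q^{-1}(\sigma)$ vertices. Choose the center $c$ of the ball so that the common value is $0$, and set $\zeta=(z-c)/t^\sigma$.

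We define an open subset $U$ of $\cX$, for $|s|$ small. If $P_1$ is not the lower end of an edge, let $U=\{|w|<\epsilon\}$ in a chart centered at $P_1$. Otherwise, let $W$ be the component of $\{q>\sigma\}$ which this edge enters. Consider the discs $\{|a|<\epsilon\}$, or $\{|w|<\epsilon\}$ for legs, around the lower ends of all the edges entering $W$. Their boundary circles cut off from $\{s=0\}$ the union of these discs and of the curves $D\in W$. Let $U$ be the corresponding part of $\cX$ cut off by the hypersurfaces $|a|=\epsilon$ and $|w|=\epsilon$.

By (F1) and (F4), $\zeta$ vanishes at the centers of all these discs, and it is nonconstant on each of them. So for small fixed $\epsilon$, the norm $|\zeta|$ is bounded below by a positive constant on $\partial U$ when $s$ is small.

Over $s\ne0$, the proper map from $\cX$ onto $\{(p,s)\in X\times\C\mid x(p)=s^M\}$ only identifies sections with a common vertex at infinity. The set $U$ contains all of these sections or none. So the images of $U$ and of the complement of $\overline U$ are disjoint open sets.

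Suppose that the conclusion fails. Then $P_2\notin\overline U$ for small $\epsilon$. For real $s\to0^+$, choose points $Q_i(s)\to P_i$ in the fiber over $s$. The map $\zeta$ is holomorphic and vanishes at $P_1$ and $P_2$. So the images of $Q_1(s)$ and $Q_2(s)$ in $X$ are at outer distance $o(t^\sigma)$. Since $X$ is LNE, they are joined in $X$ by a path of length $o(t^\sigma)$.

Along this path $x=t(1+o(1))$. So the root $s$ extends continuously along it, and takes the same value at both ends. Moreover $c$ is a Lipschitz function of $x$ there, since $\ord c\geq1$. Hence $\zeta=o(1)$ along the whole path. But the path must meet the image of $\partial U$, a contradiction.
\end{proof}

In particular, the maps $\varphi_y$ belonging to a given ball define a generically injective map on the disjoint union of the curves $D_y$.

\begin{proposition}\label{prop:LNE}
On an adapted resolution of an LNE surface germ the following hold.
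\begin{enumerate}
\item All $k_e$ equal $1$, all $\cL$-nodes have $m_v=1$, $Z_{\max}=Z_{\min}$, and $q=\delta$.
\item The segments of a bundle have pairwise distinct directions $\theta_e$.
\item The projection $G\to\Gamma_\pi$ is injective on each equivalence class.
\end{enumerate}
\end{proposition}

\begin{proof}
Generic injectivity and (F3) give $k_e=1$. The curves above an $\cL$-node $v$ cover $E_v$ with total degree $m_v$, and $z/x$ factors through $E_v$. Hence $m_v=1$.

We now argue as in \cite[Proposition~2.2]{BFP}. The divisor $R=Z_{\max}-Z_{\min}$ is effective and has coefficient zero at the $\cL$-nodes. So $R\cdot Z_{\max}=0$ and $R^2=-R\cdot Z_{\min}\ge0$. Thus $R=0$, and $q=\delta$ by (F2).

Take the points of a bundle at an intermediate rational level. By (F3) and (F4), their maps $\varphi_y$ belong to one ball and parametrize lines through one point, with directions $\theta_e$. These lines are distinct, which proves (ii).

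Finally, suppose that $y$ is equivalent to $gy$, with $g\in\Z/M$. If $\delta(y)=1$, then $gy=y$ because $m_v=1$. Otherwise, choose a segment $e$ with upper end $y$. Then $e$ and $ge$ lie in the same bundle and have the same direction. By (ii) they coincide, so $gy=y$.
\end{proof}

\begin{proof}[Proof of parts (i)--(iv) of Theorem~\ref{thm:main}]
Dominate $\pi$ by an adapted resolution. On the latter, the maximal ideal generates the ideal of the pullback of the cycle $Z_{\min}$ of $\pi$. So on $X_\pi$ it generates $\mathcal O(-Z_{\min})$. Parts (i) and (ii) now follow from Proposition~\ref{prop:LNE} and Lemma~\ref{lem:blowup}.

For a generic projection $(\ell_1,\ell_2)$, the divisor of $\mathrm d\ell_1\wedge \mathrm d\ell_2$ is the sum of $\sum(m_u(1+q_u)-1)E_u$ and of the strict transform of the polar curve. The adjunction formula gives (iii).

Write $\cJ=\mathcal O\big(-\sum(m_u(1+q_u)-1)E_u\big)\,\cJ_0$, and blow up a point $P\in E$, creating a vertex $u$. If $P$ lies on a single component $E_v$, then $m_u=m_v$ and
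\[
m_uq_u=m_vq_v+1+\ord_P\cJ_0 .
\]
By (ii) we have $q_u=q_v+1/m_v$, so $\cJ_0$ is trivial at $P$. If $P$ is the double point of $e=[v,v']$, then $m_u=m_v+m_{v'}$ and
\[
m_uq_u=m_vq_v+m_{v'}q_{v'}+\ord_P\cJ_0 .
\]
So $\cJ_0$ is trivial at $P$ if and only if $\delta(u)$ is given by affine interpolation along $e$. Since $\delta$ is concave on $e$ with slopes $\pm1$, this means that $|q_v-q_{v'}|=|e|$. This proves the first assertion of (iv).

On an adapted resolution, $p_v>0$ if and only if the Gauss map is nonconstant on $E_v$. Let $D$ lie above $v$. By Lemma~\ref{lem:forms}(i), the limit tangent plane at a general point of $D$ is spanned by $(0,\varphi_D')$ and a second vector. This vector is $(1,z/x)$ if $q_v=1$, and the constant vector $(1,c'(0))$ otherwise. So the Gauss map is constant exactly when the image of $\varphi_D$ is a line. The map $\varphi_D$ is birational onto its image and has simple poles, so the degree of the image is the number of poles. At an $\cL$-node this number is $l_v$. Elsewhere it is the number of incoming edges at $D$, which equals the number at $v$ by Proposition~\ref{prop:LNE}(iii).
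\end{proof}

\section{End of the proof of Theorem~\ref{thm:main}}\label{sec:bilip}

In this section we prove part (v). By Lemma~\ref{lem:topology}, it follows from the next statement.

\begin{proposition}\label{prop:bilip}
Two LNE surface germs $X$ and $X'$ whose minimal good resolutions have isomorphic graphs are bilipschitz homeomorphic for the outer metric.
\end{proposition}

\begin{proof}
By parts (i)--(iv) of Theorem~\ref{thm:main}, the two germs have adapted resolutions with the same graph $\Gamma$ and the same numbers $m_v$, $l_v$, $q_v$. Build $\cX,G$ and $\cX',G'$ with the same $M$. We construct an equivariant homeomorphism $\Phi\colon\cX\to\cX'$ which preserves $s$, between neighborhoods of the compact parts of the fibers $\{s=0\}$.

\smallskip\noindent\emph{Step 1: the graphs.}
The projection $G\to\Gamma$ has a continuous section $\iota$, built by increasing $\delta$. At $\delta=1$ there is only one choice. Suppose that $\iota$ is defined up to the value $\sigma$ and sends classes to classes. Given a bundle of $\Gamma$ starting at $\sigma$, lift one of its segments from the chosen lift of its lower end. The bundle of $G$ containing this lift projects bijectively, by Proposition~\ref{prop:LNE}(iii). Its lower ends lie in the class already chosen, and its upper ends form a class. This extends $\iota$. Beyond the last finite vertex, a bundle lies on legs with a common end, so $\iota$ extends to infinity.

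The number of preimages in $G$ of a point of $\Gamma$ is $\gcd(m_v,m_{v'})$ inside a bounded edge, $m_v$ inside a leg, and $1$ at an $\cL$-node. At any other vertex, finite or not, it is the same as on an incoming edge. Indeed, the stabilizer of a vertex fixes its incoming edges, by Proposition~\ref{prop:LNE}(iii). A subgroup of $\Z/M$ is determined by its index. Hence $g\,\iota(y)\mapsto g\,\iota'(y)$ is an equivariant isomorphism $G\to G'$ over $\Gamma$.

\smallskip\noindent\emph{Step 2: the special points.}
At each double point of $E\cup S^*\cup H^*$, choose coordinates in which this curve is $\{uw=0\}$ and $x$ equals $u^{m_v}w^{m_{v'}}$, $u^{m_v}$, or $uw$, according to the type of the point. Do the same for $X'$. Identifying the coordinates gives equivariant isomorphisms, preserving $s$, between the preimages of these charts in $\cX$ and $\cX'$. Multiplying $u$ by $m_v$-th roots of unity permutes transitively the points above the origin of the chart. So we may assume that these isomorphisms agree with Step~1.

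\smallskip\noindent\emph{Step 3: the components.}
Let $D$ and $D'$ be matching curves above $v$. Remove small coordinate discs around the special points, and denote the resulting surfaces with a circle superscript. We get unramified covers $D^\circ\to E_v^\circ$ and $D'^\circ\to E_v'^\circ$ with the same cyclic group $\Lambda$. They are identified near the boundary by Step~2. Extend this identification to an orientation preserving diffeomorphism $h\colon E_v^\circ\to E_v'^\circ$. The obstruction to lifting $h$ equivariantly, with the given boundary values, is the difference of the two covers,
\[
o(h)\in H^1(E_v^\circ,\partial E_v^\circ;\Lambda)\cong H_1(E_v^\circ;\Lambda).
\]
If $v$ is an $\cL$-node, then $\Lambda$ is trivial. Otherwise $\Lambda$ fixes an incoming edge. Let $\beta$ be the corresponding boundary circle, and let $\rho$ be the monodromy of $h^*D'^\circ$. Then $\rho(\beta)$ generates $\Lambda$.

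Composing $h$ with a Dehn twist along a simple closed curve $\gamma$ adds $\pm\rho(\gamma)[\gamma]$ to $o(h)$. Twists along $\beta$ thus add any multiple of $[\beta]$. Given $\gamma$, let $\gamma'$ be a band sum of $\gamma$ and $\beta$, oriented so that $[\gamma']=[\gamma]+[\beta]$. Opposite twists along $\gamma'$ and $\gamma$ add $\pm\big(\rho(\beta)[\gamma]+\rho(\gamma')[\beta]\big)$. These operations do not change $\rho(\beta)$, and simple closed curves generate $H_1$. So we can arrange that $o(h)=0$. We lift $h$ to $D^\circ$, and extend the lift to the orbit of $D$ by equivariance.

\smallskip\noindent\emph{Step 4: the homeomorphism.}
Away from the charts of Step~2, the map $s$ is a smooth fibration near $s=0$, whose fiber is the compact surface $\bigsqcup D^\circ$. Near the boundary it is trivialized by the coordinates. Extend this trivialization to an invariant connection. Parallel transport along the rays of the $s$-disc then gives an equivariant smooth trivialization. Doing the same for $\cX'$ and using Step~3, we obtain $\Phi$. By Step~1, $\Phi$ respects the identifications of the sections. It therefore descends to a homeomorphism $X\to X'$, which is a diffeomorphism on each sheet outside the origin.

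\smallskip\noindent\emph{Step 5: the metrics.}
By \eqref{eq:dz}, the pullback of the Euclidean metric is comparable to $|\mathrm dx|^2+|\partial z|^2|\eta|^2$. Near a node this is comparable to $|\mathrm dx|^2+|t|^{2q(D)}|\mathrm da|^2$ on both surfaces, and $\Phi$ is the identity in the coordinates. Near $H^*$ we have $x=uw$ and $z=u\psi$ with $\psi(0)\ne0$. There the metric is comparable to $|\mathrm du|^2+|u\,\mathrm dw|^2$ on both surfaces.

Elsewhere the metric is comparable to $|\mathrm dx|^2+|t|^{2q(D)}|\mathrm dw|^2$, and $\Phi$ has the form $(s,w)\mapsto(s,w'(s,w))$ with $w'$ smooth. Since $q(D)\ge1$, we have $|t|^{q(D)}|\mathrm ds|=O(|\mathrm dx|)$. By compactness, the differentials of $\Phi$ and $\Phi^{-1}$ are bounded for these metrics. The distance to the origin, comparable to $|x|$ or to $|u|$, is also preserved up to a bounded factor. So lengths of paths are distorted by a bounded factor, and $X\to X'$ is bilipschitz for the inner metrics. Both germs are LNE, so it is bilipschitz for the outer metrics.
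\end{proof}

\section{Rescaled limits of hypersurfaces}\label{sec:limits}

In this section we give a sufficient condition for a hypersurface $Y=\{f=0\}\subset(\C^N,0)$, with $N\geq2$ and $f$ reduced, to be LNE. Let $m$ be the multiplicity of $f$ and $f_m$ its initial form.

A \emph{rescaled limit} of $f$ is a nonzero locally uniform limit of functions $\xi\mapsto\rho_jf(p_j+\varepsilon_j\xi)$, where $p_j\to0$, $\varepsilon_j\to0$, and $\rho_j,\varepsilon_j\in\C^*$. Let $T_{p,\varepsilon}$ be the Taylor polynomial of degree $m$ of $f(p+\varepsilon\xi)$ in $\xi$. For $p$ near $0$, its norm is at least a constant times $|\varepsilon|^m$, while the remainder is $O(|\varepsilon|^{m+1})$ on compact sets. So the rescaled limits are, up to scalars, the limits of the points $[T_{p,\varepsilon}]$ in a projective space of polynomials. In particular, every sequence $(p_j,\varepsilon_j)\to0$ has a subsequence which gives a rescaled limit.

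\begin{proposition}\label{prop:limits}
If all rescaled limits of $f$ are square-free, then $(Y,0)$ is LNE.
\end{proposition}

\begin{proof}
Let $g$ be a rescaled limit. Its form of top degree is a limit of dilations of $g$. By a diagonal argument it is a rescaled limit, hence square-free. So two distinct irreducible factors of $g$ have coprime top forms, and their zero sets meet outside the hyperplane at infinity. Thus $\{g=0\}$ is connected.

A \emph{chain} is a finite succession of paths in $Y$ and of jumps between points of $Y$. We claim that there is a constant $C$ with the following property. Any $p,p'\in Y$ near $0$ are joined by a chain whose paths have total length at most $C|p-p'|$, and whose jumps have total length at most $|p-p'|/2$.

If not, take pairs $p_j,p_j'\to0$ for which this fails with $C=j$, and set $\varepsilon_j=|p_j-p_j'|$. After extracting a subsequence, $g_j=\rho_jf(p_j+\varepsilon_j\,\cdot)$ converges to a rescaled limit $g$, and $(p_j'-p_j)/\varepsilon_j$ converges to a point $\xi$. Both $0$ and $\xi$ lie on $\{g=0\}$. In each irreducible component of this connected set, the points where $\mathrm dg\neq0$ form a connected dense subset. So $0$ and $\xi$ are joined by finitely many smooth compact paths in $\{g=0,\ \mathrm dg\ne0\}$ and by jumps of total length less than $1/4$. By the implicit function theorem, these paths are $C^1$ limits of paths in $\{g_j=0\}$. This contradicts the choice of $p_j,p_j'$ for large $j$, and proves the claim.

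We conclude with an iteration which is standard in metric geometry (compare Semmes' argument in \cite[\S17]{Cheeger}). Apply the claim to each jump, and repeat. After $i$ steps, the paths have total length at most $2C|p-p'|$ and the jumps at most $2^{-i}|p-p'|$. In particular, all the chains stay near $0$. Fill the jumps with line segments. By the Arzel\`a--Ascoli theorem, a subsequence converges to a path in $Y$ from $p$ to $p'$ of length at most $2C|p-p'|$.
\end{proof}

Now let $N=3$, with generic coordinates $(x,z)$. For a ball $B=B(c,\sigma)$ of rational level, define a number $\lambda(B)$ and a nonzero polynomial $f_B\in\C[\zeta_1,\zeta_2]$ by
\begin{equation}\label{eq:fB}
f\big(t,c(t)+t^\sigma\zeta\big)=t^{\lambda(B)}\big(f_B(\zeta)+o(1)\big).
\end{equation}
Set $C_B=\{f_B=0\}$. For $B=B(0,1)$ we have $\lambda(B)=m$ and $f_B=f_m(1,\zeta)$.

Write $f(t,c+\zeta)=\sum b_I(t)\zeta^I$. Then $\lambda(B)=\min_I(\ord b_I+\sigma|I|)$, and the monomials of $f_B$ are those which attain the minimum. Comparing these minima at two levels shows the following. If $B'\subset B$ has a higher level and its arcs have residue $p$ in $B$, then
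\begin{equation}\label{eq:degree}
\deg f_{B'}\le\mult_pf_B .
\end{equation}

\begin{corollary}\label{cor:balls}
If $f_B$ is square-free for every ball $B$ of rational level, then $(Y,0)$ is LNE.
\end{corollary}

\begin{proof}
The ball $B(0,1)$ shows that $f_m$ is square-free. The map $(p,\varepsilon)\mapsto[T_{p,\varepsilon}]$ is meromorphic. By curve selection on its graph, every rescaled limit $g$ is attained along a holomorphic curve $(p(\tau),\varepsilon(\tau))$. If $p/\varepsilon$ is bounded, then $g$ is proportional to a translate of $f_m$. So assume that $\varepsilon=o(|p|)$.

Suppose that $p(\tau)$ is tangent to $\{x=0\}$. Since $x$ is generic, its tangent direction is either outside the tangent cone or a smooth point of it. So the affine part of $T_{p,\varepsilon}$ has norm at least a constant times $|p|^{m-1}|\varepsilon|$. Its terms of degree $j\ge2$ are $O(|p|^{m-j}|\varepsilon|^j)$. Hence $\deg g\le1$.

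Otherwise $p=(t,c(t))$ for an arc $c$, and $\varepsilon\sim\gamma t^\sigma$ with $\sigma>1$ and $\gamma\neq0$. Apply \eqref{eq:fB} with $t+\varepsilon\xi_0$ in place of $t$. It shows that $g(\xi_0,\zeta)$ is proportional to $f_B\big(\gamma(\zeta-c'(0)\xi_0)\big)$, where $B=B(c,\sigma)$.

In every case $g$ is square-free, and Proposition~\ref{prop:limits} applies.
\end{proof}

\section{Balanced graphs}\label{sec:balanced}

In this section we prove Theorem~\ref{thm:criterion}. Let $Y=\{f=0\}\subset(\C^3,0)$ be ordinary, of multiplicity $m$, with an adapted resolution. Consider the residue form
\[
\omega=\frac{\mathrm dx\wedge \mathrm dz_1}{f_{z_2}}=-\frac{\mathrm dx\wedge \mathrm dz_2}{f_{z_1}} .
\]
It has a pole of order $r-1$ along each branch $S_i^*$ of $S^*$, and no other zero or pole outside $E$. By adjunction,
\[
\operatorname{div}\omega=K_\Gamma-\sum(r-1)S_i^* .
\]
We will use the standard fact that the residue form of a reduced hypersurface has order at most $0$ along every prime divisor of the normalization. Its polar divisor is the conductor.

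\begin{lemma}\label{lem:mult}
We have $m\ge d$, with equality only if $Z_{\max}=Z_{\min}$. Moreover $\kappa_v\le2-m$ for all $v\in V_\cL$.
\end{lemma}

\begin{proof}
With $R=Z_{\max}-Z_{\min}\ge0$, we have $m=-Z_{\max}^2=d-2R\cdot Z_{\min}-R^2$. This gives the first assertion.

The second one is clear if $m=1$, so let $m\ge2$. Let $Y_1$ be the blowup of $Y$ at $0$, let $Y_2$ be its normalization, and let $Y_3$ be the minimal resolution of $Y_2$. If $u$ is a local generator of the maximal ideal on the hypersurface $Y_1$, then $u^{m-2}\omega$ is a residue form of $Y_1$, up to a unit. So on $Y_3$ the divisor $\Delta=\operatorname{div}\omega+(m-2)Z_{\max}$ has nonpositive coefficients along the curves which are not contracted in $Y_2$. For a contracted curve $F$ we have $\Delta\cdot F=K_{Y_3}\cdot F\ge0$, by minimality. Negative definiteness gives $\Delta\le0$.

On a common resolution, the cycle $Z_{\min}$ is a pullback from $Y_3$. So for $v\in V_\cL$ the curve $E_v$ appears on $Y_3$. Therefore $\kappa_v\le(2-m)m_v\le2-m$.
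\end{proof}

Let $C=\{g=0\}$ be a reduced plane curve with branches $\gamma_1,\dots,\gamma_\nu$ at a point. The \emph{conductor exponent} of $\gamma_i$ is the order of the pole of the form $\mathrm d\zeta_1/g_{\zeta_2}=-\mathrm d\zeta_2/g_{\zeta_1}$ on the normalization of $\gamma_i$. It equals
\begin{equation}\label{eq:conductor}
\mu(\gamma_i)+\sum_{j\neq i}(\gamma_i\cdot\gamma_j)\ \ge\ \nu-1 .
\end{equation}
Equality holds for all $i$ exactly when the point is an ordinary $\nu$-fold point.

\begin{lemma}\label{lem:residue}
Assume that $Z_{\max}=Z_{\min}$. Let $y$ be a rational point of $G$, and set $B=B_y$.
\begin{enumerate}
\item The image of $\varphi_y$ is a component of $C_B$. It is a reduced component if and only if $A(y)=1+2q(y)-\lambda(B)$.
\item Assume that $f_B$ is square-free and that $\varphi_y$ is birational onto its image. Let $P\in D_y$ be a point where $\varphi_y$ is finite. If $P$ is the lower end of an edge along which $A$ has slope $\alpha$, then the branch of $C_B$ defined by $P$ has conductor exponent $1-\alpha$. Otherwise this exponent is $0$.
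\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\varphi_y=(\varphi_1,\varphi_2)$ lies in $C_B$ by \eqref{eq:fB}. Set $\sigma=q(y)$. Near a general point of $D_y$ we have
\[
\mathrm dx\wedge \mathrm dz_i=t^{1+\sigma}\,\frac{\mathrm dt}{t}\wedge\big(\mathrm d\varphi_i+o(1)\big),\qquad
f_{z_i}=t^{\lambda(B)-\sigma}\big(\partial_if_B(\varphi_y)+o(1)\big).
\]
On the other hand, we know the divisor of $\omega$. Up to a unit, $\omega$ equals
\[
t^{A(y)}a^{\alpha}\,\frac{\mathrm dt}t\wedge\frac{\mathrm da}a
\qquad\text{or}\qquad
t^{A(y)}\,\frac{\mathrm dt}t\wedge \mathrm dw .
\]
The first expression holds at the lower end of an edge, with $w$ in place of $a$ for a leg. The second holds at the other points where $\varphi_y$ is finite.

Hence the vector $(f_{z_1},f_{z_2})$ vanishes along $D_y$ exactly like $t^{1+\sigma-A(y)}$. This exponent equals $\lambda(B)-\sigma$ if and only if $\mathrm df_B$ is not identically zero along the image of $\varphi_y$. This proves (i). In that case, comparing leading terms shows that $\varphi_y^*(\mathrm d\zeta_1/\partial_2f_B)$ is a unit times $a^{\alpha-1}\mathrm da$, respectively $\mathrm dw$. This proves (ii).
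\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemmas~\ref{lem:ordinary} and \ref{lem:blowup}, we may assume that $Y$ is ordinary and that the resolution is adapted. Assume that $Y$ is LNE, or that its graph is balanced. In both cases $m=d$, $Z_{\max}=Z_{\min}$, and $m_v=1$ at the $\cL$-nodes. In the first case this is Theorem~\ref{thm:main}(i). In the second case it follows from (B1) and Lemma~\ref{lem:mult}.

Choose rational numbers $1=\sigma_0<\sigma_1<\cdots$ tending to infinity, which include the values of $\delta$ at all finite vertices and local maxima. We prove the following statement by induction on $j$, in both cases at once.

\begin{itemize}
\item[$(*_j)$] On each equivalence class of $G$ where $\delta=\sigma_j$, we have $q=\sigma_j$. The points $y$ of the class have a common ball $B$, the polynomial $f_B$ is square-free, and the maps $\varphi_y$ together form the normalization of the projective closure of $C_B$.
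\end{itemize}

For $j=0$, the cycle $\{f_m=0\}\subset\Pro^2$ is the direct image of $\sum m_vE_v$, to which only the $\cL$-nodes contribute. If $Y$ is LNE, this cycle is reduced by Lemma~\ref{lem:separation}. Lemma~\ref{lem:residue}(i) then gives $A(v)=3-d$ at the $\cL$-nodes, so (B1) holds. If the graph is balanced, the same lemma shows conversely that the cycle is reduced. Either way $(*_0)$ follows.

Assume $(*_j)$, and let $\cE$ be a bundle of $G$ over $(\sigma_j,\sigma_{j+1})$. Let $n\le\#\cE$ be the number of segments of its image in $\Gamma_\pi$. Its lower ends lie in one class; let $B$ be the ball of this class. We have $q\ge\delta$, with equality at the lower ends. So $q$ increases along the segments of $\cE$, and they lie in one component of $\{q>\sigma_j\}$. By (F1), (F4), and $(*_j)$, they define $\#\cE$ distinct branches of $C_B$ through one point $p$. We claim that these are all the branches at $p$, and that $p$ is an ordinary $\#\cE$-fold point.

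Suppose that the graph is balanced, and let $\nu$ be the number of branches at $p$. By (B2) and Lemma~\ref{lem:residue}(ii), each branch coming from $\cE$ has conductor exponent $n-1$. Then \eqref{eq:conductor} gives
\[
n-1\ \ge\ \nu-1\ \ge\ \#\cE-1\ \ge\ n-1 .
\]
So equality holds throughout, and the claim follows.

Suppose that $Y$ is LNE. There is no other branch at $p$, by $(*_j)$ and Lemma~\ref{lem:separation}. The branches are smooth with distinct tangents, by Proposition~\ref{prop:LNE}. This proves the claim. Moreover $n=\#\cE$ by the same proposition, so the conductor exponents equal $n-1$. By Lemma~\ref{lem:residue}(ii), condition (B2) holds along the image of $\cE$.

In both cases, the claim and (F1) show that $k_e=1$ for $e\in\cE$, and that the directions $\theta_e$ are distinct. So $q=\sigma_{j+1}$ on the class formed by the upper ends of $\cE$. By (F4) the points of this class have a common ball $B'$, and $\deg f_{B'}\le\#\cE$ by \eqref{eq:degree}.

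At these points, any direction in which $q$ decreases belongs to $\cE$, because $q\ge\delta$. So the corresponding maps $\varphi_y$ have $\#\cE$ poles in total, all simple and in distinct directions. They are therefore birational onto distinct curves, of total degree $\#\cE$. These curves lie in $C_{B'}$, so $f_{B'}$ is a reduced equation of their union. Every class where $\delta=\sigma_{j+1}$ arises from a bundle in this way. This proves $(*_{j+1})$.

Along the way we have shown that the graph of an LNE hypersurface is balanced. Assume now that the graph is balanced. The sequence $(\sigma_j)$ can be chosen to contain any rational number greater than $1$. So $f_{B_y}$ is square-free for every rational $y$.

Let $B'=B(c,\sigma')$ be a ball of rational level which is not of the form $B_y$. Consider the set consisting of $1$ and of those $\sigma\le\sigma'$ for which some closed edge $e$ satisfies $\sigma\in q(e)$ and $\sigma\le\ord(c-c_e)$. It is a finite union of closed intervals with rational ends. Let $\sigma$ be its maximum. Then $B=B(c,\sigma)$ is of the form $B_y$, so $\sigma<\sigma'$. Let $p$ be the residue of $c$ in $B$. No branch of $C_B$ at $p$ comes from the lower end of an edge $e$, since $\ord(c-c_e)>\sigma$ would contradict maximality. By Lemma~\ref{lem:residue}(ii), $\mult_pf_B\le1$. With \eqref{eq:degree} we get
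\begin{equation}\label{eq:otherballs}
\deg f_{B'}\le1\qquad\text{whenever $B'$ is not of the form $B_y$.}
\end{equation}
So all the polynomials $f_B$ are square-free, and $Y$ is LNE by Corollary~\ref{cor:balls}.
\end{proof}

\section{Topological invariance and Milnor numbers}\label{sec:rigidity}

In this section we deduce Theorem~\ref{thm:rigidity} and Corollary~\ref{cor:mu}. For the first three conclusions of the theorem, it suffices to show that $Y$ is ordinary, that $X$ and $Y$ have the same graph, and that this graph is balanced. Theorem~\ref{thm:criterion}, Theorem~\ref{thm:main}(i), and Proposition~\ref{prop:bilip} then apply.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity} in case (i)]
The two germs have the same graph $\Gamma$ by Lemma~\ref{lem:topology}. Lemma~\ref{lem:mult}, applied to $Y$, gives $\kappa_v\le2-d$ for $v\in V_\cL$.

Let $\ell\colon\C^N\to\C^3$ be a generic linear projection, and set $X'=\ell(X)$. The projectivized tangent cycle of $X$ is a reduced curve of degree $d$, and $\ell$ maps it birationally to a plane curve. So $X\to X'$ is finite and bimeromorphic, and $X'$ has a reduced tangent cone of degree $d$. Let $\omega'$ be the residue form of $X'$. As in the proof of Lemma~\ref{lem:mult}, $u^{d-2}\omega'$ is a residue form of the blowup of $X'$. This blowup is smooth at the general points of its exceptional curve. Hence $\omega'$ has order $2-d$ at the $\cL$-nodes.

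If $X'$ has $\nu$ local branches along a curve, then $\omega'$ has a pole of order at least $\nu-1$ along each component of the preimage of this curve in the normalization. So on $X_\pi$ we can write
\[
\operatorname{div}\omega'=K'-\sum(r-1)S_i^*-Q,
\]
where $K'$ is supported on $E$, and $Q$ is effective with no component in $E$. Then $(K'-K_\Gamma)\cdot E_v=Q\cdot E_v\ge0$ for all $v$. If $Q\ne0$, all coefficients of $K'-K_\Gamma$ are strictly negative on some connected component of $E$. At an $\cL$-node of this component we get $2-d<\kappa_v$, which is impossible. So $Q=0$.

Let $\Xi\subset X\times X\times\Pro^{N-1}$ be the closure of $\{(p,p',[p-p'])\mid p\ne p'\}$. It has pure dimension $4$, and its part $\Xi_0$ above the diagonal has dimension at most $3$. The generic linear subspace $\Pro(\ker\ell)$ has codimension $3$. So its preimage in $\Xi_0$ is discrete, while its preimage in $\Xi$ has no isolated point.

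Suppose that $\ker\ell$ contains a limit of secants at $0$. Then there is a curve of pairs $(p,p')\to(0,0)$ with $p\neq p'$ and $\ell(p)=\ell(p')$. Since $\ell$ is finite on $X$, the point $p$ moves along a curve. Along it, $X'$ has more local branches at $\ell(p)$ than $X$ has at $p$. This contradicts $Q=0$.

So $\ker\ell$ contains no limit of secants, and $\ell\colon X\to X'$ is bilipschitz for the outer metric. Then $X'$ is an LNE hypersurface with graph $\Gamma$, and $\Gamma$ is balanced by Theorem~\ref{thm:criterion}. If $X$ is normal, then $\Gamma$ has no legs. The ordinary hypersurface $X'$ then has an isolated singularity, so it is normal and $X\cong X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity} in case (ii)]
By the conic structure theorem, there is a homeomorphism of germs $h\colon(\C^3,X)\to(\C^3,Y)$. Near a singular point $p\ne0$ of $Y$, the pair $(\C^3,Y)$ is topologically the product of $\C$ and a transverse plane section. The map $h$ matches local branches, and $X$ is ordinary. So the local complement of each branch of this plane curve has fundamental group $\Z$, and that of each pair of branches has fundamental group $\Z^2$. The branches are therefore smooth and pairwise transverse. Thus $Y$ is ordinary.

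The graph of $X$ is balanced, so it remains to identify it with that of $Y$. By Lemma~\ref{lem:topology}, we only need to consider irreducible components $X_i$ and $Y_i=h(X_i)$ on which $h$ reverses the orientation. Their graphs are described in part (ii) of that lemma. The Milnor fiber of an irreducible germ is homotopy equivalent to the infinite cyclic cover of its complement. So $X_i$ and $Y_i$ have the same monodromy zeta function. We use the list of semi-log canonical surface singularities in $\C^3$ \cite{LR}. Up to a convention on inverses, the relevant entries and their zeta functions are:
\[
\begin{array}{lll}
\text{cyclic quotients:}& xy+z^{k+1},\ k\ge0, & 1-T^{k+1};\\
\text{cusps:}& xyz+x^{k_1}+y^{k_2}+z^{k_3}, & (1-T^{k_1})(1-T^{k_2})(1-T^{k_3});\\
\text{irreducible degenerate cusps:}& xyz+x^{k_1}+y^{k_2}, & (1-T^{k_1})(1-T^{k_2}).
\end{array}
\]
Within each family, the zeta function determines the germ.

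Suppose that $X_i$, and hence $Y_i$, is smooth outside $0$. Then both are normal. Either both are cusps and have no legs, or both are cyclic quotients. So they are isomorphic. In the second case, the graph is a chain of $(-2)$-curves or a single $(-1)$-curve, by minimality. It is symmetric, so the legs can be matched as prescribed by $h$.

Otherwise $X_i$ has at least two sheets along some branch of $S$. By Proposition~\ref{prop:LNE}(iii), distinct sheets give distinct legs. So the chains of $X_i$ and $Y_i$ each have two legs with a common vertex at infinity, and each germ has two transverse sheets along its singular curve. Both germs are then irreducible degenerate cusps, hence isomorphic. The isomorphism may exchange the two legs. This is harmless, since they end at the same vertex.

Thus $X$ and $Y$ have isomorphic graphs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mu}]
By Theorem~\ref{thm:rigidity}, $Y=\{f=0\}$ is LNE of multiplicity $d$. Its generic plane section is thus an ordinary $d$-fold point, with Milnor number $(d-1)^2$. The curve $\{f_{z_1}=f_{z_2}=0\}$ is described by $(d-1)^2$ Puiseux parametrizations $z=c(t)$, counted with multiplicity. Teissier's lemma \cite[II, Proposition~1.2]{Teissier} says that
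\[
\mu(Y,0)+(d-1)^2=\sum_c\ord f\big(t,c(t)\big).
\]

Let $B$ be a ball of rational level with $n_B=\deg f_B\geq1$. The proof of Theorem~\ref{thm:criterion} shows that $C_B$ has $n_B$ distinct points at infinity. So $f_B$ has $(n_B-1)^2$ critical points, by B\'ezout's theorem. By \eqref{eq:fB} and conservation of number, $B$ contains exactly $(n_B-1)^2$ of the parametrizations $c$. In particular, $B(0,1)$ contains all of them.

For each $c$, the function $\sigma\mapsto\lambda(B(c,\sigma))$ is piecewise affine with slope $\deg f_{B(c,\sigma)}$. It equals $d$ at $\sigma=1$, and $\ord f(t,c(t))$ for large $\sigma$. Summing over $c$, we obtain
\[
\mu(Y,0)+(d-1)^2=d(d-1)^2+\int_1^\infty\sum_{B\text{ of level }\sigma}n_B(n_B-1)^2\,\mathrm d\sigma ,
\]
where the integrand is a step function, determined by its values at rational $\sigma$.

By \eqref{eq:otherballs}, only the balls $B_y$ contribute. By $(*_j)$ and Lemma~\ref{lem:separation}, they correspond bijectively to the equivalence classes of $G$. For general $\sigma$, the class of $B$ has $n_B$ points, and $n_B=n(y)$ for the image $y$ in $\Gamma_\pi$ of any of them. So the integral equals the integral of $(n-1)^2$ over $G$. Each edge $[v,v']$ of $\Gamma_\pi$ has $\gcd(\bar m_v,\bar m_{v'})$ preimages in $G$, and the formula follows.
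\end{proof}

\appendix

\section{Examples}\label{app}

The first example illustrates the criterion. The others show that some of our hypotheses cannot be dropped.

\begin{example}
The graph of $x^3+y^3+z^4=0$ has a central rational curve $E_0$ with $E_0^2=-1$, which meets three rational curves $E_1,E_2,E_3$ of self-intersection $-4$. We find $Z_{\min}=3E_0+E_1+E_2+E_3$, $d=3$, and $K_\Gamma=-2E_0-E_1-E_2-E_3$. The set $V_\cL$ consists of the three end vertices, and (B1) holds. Each edge has length $1/3$ and $n=3$, and along it $A$ goes from $0$ to $-1/3$. So the graph is balanced and the germ is LNE, in agreement with \cite{MP}. Corollary~\ref{cor:mu} gives $\mu=8+3\cdot\frac13\cdot4=12$.
\end{example}

\begin{example}[Codimension]
Let $Y\subset\C^4$ be the complete intersection $xz=y^2$, $w^2=g(x,y,z)$, where $g$ is a generic quartic form. The $\C^*$-action with weights $(1,1,1,2)$ is free on $Y\setminus\{0\}$. The quotient is a double cover of a conic branched at eight points. So the link is the circle bundle of Euler number $-4$ over a curve of genus $3$. This is also the link of the cone over a smooth plane quartic, which is LNE. But the tangent cone of $Y$ is not reduced, so $Y$ is not LNE. Hence $\C^3$ cannot be replaced by $\C^4$ in Theorem~\ref{thm:rigidity}(i). No condition on the graph characterizes LNE surfaces in $\C^4$.
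\end{example}

\begin{example}[Dimension]
Let $f=z_1^2+z_2^2+z_3^2+z_4^3$. A rescaled limit of $f$ has degree at most one, or has quadratic part proportional to $z_1^2+z_2^2+z_3^2$. So $\{f=0\}$ is LNE, by Proposition~\ref{prop:limits}. The hypersurface $z_1^2+z_2^3+z_3^5+z_4^7=0$ has a non-reduced tangent cone, so it is not LNE. Both links are homeomorphic to $S^5$ \cite{Brieskorn}, the link of a smooth germ. A singular germ is never outer bilipschitz homeomorphic to a smooth one \cite{Sampaio}. So Theorem~\ref{thm:main}(v) and Theorem~\ref{thm:rigidity}(i) both fail for three-dimensional hypersurfaces.
\end{example}

\begin{example}[Orientation]
The cusps $xyz+x^3+y^3+z^4=0$ and $xyz+x^2+y^3+z^9=0$ are dual \cite{Nakamura}, so there is an orientation reversing homeomorphism between their links. The first is superisolated with a nodal projectivized tangent cone, hence LNE \cite{MP}. The second has a non-reduced tangent cone. So the condition on orientations is needed in Theorem~\ref{thm:rigidity}(i), although it is not needed in Theorem~\ref{thm:rigidity}(ii).
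\end{example}

\end{document}
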